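# Universal time-averaged adiabatic potentials: Arbitrary landscapes for ultracold atoms from a single quadrupole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that time-averaged adiabatic potentials (TAAPs) can reproduce any smooth three-dimensional potential in a bounded region. One static quadrupole, a homogeneous bias field and a single swept radio-frequency (RF) tone suffice. The dwell times follow from an explicit inversion formula, and the error can be made smaller than any power of the RF amplitude, without the rotating-wave approximation. Matching bounds show that the necessary gradient grows as $\ell^{-2}$ for a barrier of width $\ell$ and as $k^3$ for a lattice of wave number $k$. Several atomic species can be given independent potentials at once.

---

Magnetic traps owe much of their flexibility to oscillating fields. A rotating bias turns a quadrupole into the time-orbiting trap [1], and RF dressing turns it into a shell [2]. Lesanovsky and von Klitzing combined the two ideas in the TAAP and derived rings, pancakes, cigars and double wells [3]. TAAPs have since been realized [4], used as ring traps [5], and developed into very smooth guides and lenses [6]. These shapes were found one at a time [7]. Multiple RF tones allow almost arbitrary profiles [8,9] and can distinguish between species [10], but the profiles essentially follow the level surfaces of the static field. Scanned lasers paint arbitrary patterns in a plane [11]. To our knowledge, the range of potentials accessible to a TAAP has not been determined.

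In this letter we show that every smooth potential is accessible, and we determine the cost of fine structure. The idea is to run tomography backwards, assembling the target from dressed shells. The inversion is a variant of the harmonic series for spherical means [12]. Expanding a function in kinks, at a cost set by a Fourier moment, is known from approximation theory [13]. Neither method deals with the two constraints of a TAAP: dwell times cannot be negative, and the RF coupling is finite and depends on position.

We first fix the fields. As in Ref. [3], the Zeeman effect is linear, the spin follows a dressed state, and the atoms feel the time average of its energy. The quadrupole $\alpha(x,y,-2z)$ and the bias $\mathbf B_{\rm m}$ add up to

$$\mathbf B=\alpha L(\mathbf X-\mathbf c),\qquad \mathbf X=\frac{(x,y,-2z)}{L},\qquad \mathbf c=-\frac{\mathbf B_{\rm m}}{\alpha L}.$$

The working region $D$ is $|\mathbf X|\le1$. The field zero $\mathbf c$ moves on the sphere $|\mathbf c|=d=6$, well outside $D$. We write

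$$\gamma=|g_F|\mu_B\alpha L/\hbar,\qquad s=|\mathbf X-\mathbf c|,\qquad \mathbf n=(\mathbf X-\mathbf c)/s,$$

so that the Larmor frequency is $\gamma s$.

The RF field is homogeneous and linearly polarized along a unit vector $\mathbf e\perp\mathbf c$. Its amplitude is $2w\alpha L$ and its frequency is $\gamma R$, with $R\in J=[d-2,d+2]$. The detuning is $\gamma\delta$, where $\delta=s-R$. The settings $\theta=(\mathbf c,\mathbf e,R)$ form a compact connected set $\Theta$. For a smooth waveform $\theta(t)$ of period $\tau$, the dressed state $m_F>0$ sees

$$V_{\rm TA}(\mathbf X)=\frac E\tau\int_0^\tau K(\mathbf X;\theta(t))\,dt,\qquad E=m_F\hbar\gamma. \tag{1}$$

In the rotating-wave approximation $K^2=\delta^2+w^2|\mathbf n\times\mathbf e|^2$. The coupling has no holes, because $|\mathbf n\times\mathbf e|^2\ge24/25$ on $D$.

Corrections to this approximation are measurable [14], so we use the exact Floquet splitting instead. Let $P\in SU(2)$ be the spin-½ propagator over one RF period, and define

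$$\operatorname{tr}P=-2\cos(\pi K/R),\qquad 0\le K<R .$$

The Hamiltonian is linear in the spin. Hence $m_F\hbar\gamma K$ is the quasienergy for any $F$, up to a shift independent of position.

At $w=0$ we have $K=|\delta|\le3R/4$. The function $\arccos^2y$ is analytic on $(-1,1]$, including at $y=1$, so $K^2$ is analytic in $(\mathbf X,\theta,w)$ for small $w$. It is even in $w$, since reversing the sign of $w$ shifts time by half a period. Therefore

$$K^2=\delta^2+w^2q(\mathbf X,\theta,w) \tag{2}$$

with $q$ analytic. On resonance, first-order perturbation theory in the rotating frame gives $\sin(\pi K/R)=\pi w|\mathbf n\times\mathbf e|/R+O(w^2)$. Thus $q=|\mathbf n\times\mathbf e|^2$ at $\delta=w=0$. By compactness there are $\delta_0,w_0>0$ such that, for $w\le w_0$,

$$q\ge\tfrac12\ \text{ if }|\delta|\le\delta_0,\qquad K^2\ge\tfrac12(\delta^2+w^2)\ \text{ everywhere}. \tag{3}$$

Equations (2) and (3) are all that we need to know about the dressing.

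Below, $\langle\cdot\rangle$ is an average over directions, and $\simeq$ means equality on $D$ up to an additive constant. Constants $C$ never depend on $w$, $\theta$ or $\mathbf X$. Any smooth target on $D$ extends to a Schwartz function $W=\int\hat W(\mathbf k)e^{i\mathbf k\cdot\mathbf X}d^3k$. We measure its size by

$$N_j(W)=4\pi\int_0^\infty k^2(1+k^2)^{j/2}\,\langle|\hat W|^2\rangle^{1/2}\,dk .$$

The Cauchy–Schwarz inequality gives $\|W\|_{C^j}\le N_j(W)\le C\|W\|_{H^{j+2}}$. Our main result is the following.

**Result A.** *Let $W$ be a real Schwartz function, let $E>60N_2(W)$, and fix positive integers $j$ and $p$. For every sufficiently small $w>0$ there is a smooth periodic waveform with*

$$\|V_{\rm TA}-W-\mathrm{const}\|_{C^j(D)}\le Cw^p. \tag{4}$$

*The waveform dwells at no more than $Cw^{-3}\ln^3(1/w)$ settings per period.*

The gradient stays fixed as the accuracy improves, and no background confinement is left over. The remainder cannot be dropped in general, because $V_{\rm TA}$ is analytic for $w>0$. We prove Result A by solving the problem at $w=0$, correcting for finite $w$, and then building the waveform.

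For the first step, choose $\mathbf e(\mathbf c)$ in any measurable way. A *drive* is a density $\rho(\mathbf c,R)\ge0$ that is smooth in $R$ and supported in the interior of $J$. Define

$$|\rho|=\Big\langle\int\rho\,dR\Big\rangle,\qquad T_w\rho=\Big\langle\int K\rho\,dR\Big\rangle,\qquad \|\rho\|_j=\Big\langle\max_{i\le j}\sup_R|\partial_R^i\rho|\Big\rangle .$$

If the weight $|\rho|$ equals $E$, then $\rho/E$ is a distribution of dwell times with average potential $T_w\rho$. We claim that for every real Schwartz function $U$ and every $E\ge60N_2(U)$ there is a drive with

$$T_0\rho\simeq U,\qquad |\rho|=E,\qquad \|\rho\|_j\le C_j\,[E+N_{j+2}(U)]\ \text{ for all }j. \tag{5}$$

Expand $\hat U(\mathbf k)=\sum\hat U_{lm}(k)Y_{lm}(\hat{\mathbf k})$, with $\langle|Y_{lm}|^2\rangle=1$. Let $j_l$ and $h_l$ be the spherical Bessel and outgoing Hankel functions. For $|\mathbf X|<d$, the standard addition theorems [15] read

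$$\langle Y_{lm}(\hat{\mathbf k})e^{i\mathbf k\cdot\mathbf X}\rangle=i^lj_l(k|\mathbf X|)Y_{lm}(\hat{\mathbf X}),$$

$$\langle Y_{lm}(\hat{\mathbf c})e^{iks}/s\rangle=ik\,h_l(kd)\,j_l(k|\mathbf X|)Y_{lm}(\hat{\mathbf X}).$$

Comparing them gives $U(\mathbf X)=\langle f(\mathbf c,|\mathbf X-\mathbf c|)\rangle$, where

$$f(\mathbf c,s)=4\pi\operatorname{Re}\int_0^\infty k^2a_k(\mathbf c)\,\frac ds\,e^{iks}\,dk,\qquad a_k(\mathbf c)=\sum_{l,m}\frac{i^{\,l-1}\hat U_{lm}(k)}{kd\,h_l(kd)}\,Y_{lm}(\hat{\mathbf c}). \tag{6}$$

This inversion is stable. The function $x^2|h_l(x)|^2$ is a polynomial in $x^{-2}$ with positive coefficients and constant term 1 [15]. Hence $\langle|a_k|^2\rangle\le\langle|\hat U|^2\rangle$.

Let primes denote $s$-derivatives. On $J$ we have

$$|(d\,e^{iks}/s)''|=(d/s)(k^4+4/s^4)^{1/2}\le\tfrac32(1+k^2).$$

The other derivatives are estimated in the same way, which gives

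$$\langle|f'(\mathbf c,d)|\rangle\le N_2(U),\qquad \langle\sup_J|f''|\rangle\le\tfrac32N_2(U),\qquad \langle\sup_J|\partial_s^jf|\rangle\le C_jN_j(U). \tag{7}$$

Nonnegative combinations of the kinks $|s-R|$ are convex in $s$, whereas $f$ need not be. We repair this with a convex term that disappears in the average. Let

$$b(\mathbf c)=\sup_J|f''(\mathbf c,\cdot)|+\sup_J|f''(-\mathbf c,\cdot)|,$$

so that $b$ is even and $\langle b\rangle\le3N_2(U)$. Put

$$G(\mathbf c,s)=f(\mathbf c,s)+\tfrac12b(\mathbf c)s^2-\tfrac32d\langle b\rangle s. \tag{8}$$

Then $0\le G''\le2b$ on $J$. Moreover,

$$\langle bs^2\rangle=\langle b\rangle(d^2+|\mathbf X|^2),\qquad \langle s\rangle=d+\frac{|\mathbf X|^2}{3d}. \tag{9}$$

The terms in $|\mathbf X|^2$ cancel exactly, and $\langle G\rangle\simeq U$. Physically, the extra confinement of the resonant shells is removed by a net excess of time spent with the RF above resonance.

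To turn $G$ into a drive, take a smooth cutoff $0\le\chi\le1$ supported inside $J$. Let it be symmetric about $d$, equal to 1 on $[d-1,d+1]$, and of integral 3. Take smooth probability densities $\beta_<$ and $\beta_>$ supported in $(d-2,d-1)$ and $(d+1,d+2)$. On $D$ they contribute $+s$ and $-s$, up to constants. Set

$$\rho=\tfrac12\chi(R)G''(\mathbf c,R)+\max(\kappa,0)\,\beta_<(R)+\max(-\kappa,0)\,\beta_>(R), \tag{10}$$

$$\kappa(\mathbf c)=G'(\mathbf c,d)-\tfrac12\int\operatorname{sgn}(d-R)\,\chi(R)\,G''(\mathbf c,R)\,dR .$$

On $[d-1,d+1]$, the function $\int|s-R|\rho\,dR$ has second derivative $G''$, and its slope at $s=d$ is $G'(\mathbf c,d)$. Therefore $T_0\rho\simeq U$.

The first term of Eq. (10) has integral at most $3b$. Also $|\kappa|\le|f'(\mathbf c,d)|+6b+9\langle b\rangle+\frac32b$. It follows that

$$|\rho|\le N_2(U)+\tfrac{39}2\langle b\rangle\le60N_2(U).$$

The choice $f=0$, $b=1$ gives a *null drive*, which has positive weight and a constant potential. Adding a multiple of it raises the weight to $E$. The derivative bounds in Eq. (5) follow from Eq. (7), so the claim is proved.

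Next we restore the finite coupling. Using $\delta$ as the integration variable,

$$(T_w-T_0)\rho=\Big\langle\int\big[\sqrt{\delta^2+w^2q}-|\delta|\big]\,\rho(\mathbf c,s-\delta)\,d\delta\Big\rangle .$$

At fixed $\delta$, derivatives in $\mathbf X$ act only on $\rho$ and $q$. The bracket equals $w^2q/(K+|\delta|)$. Its derivatives are sums of terms $w^{2i}K^{1-2i}$, with $i\ge1$ and bounded coefficients. By Eq. (3), all of these are at most $Cw^2(\delta^2+w^2)^{-1/2}$. Integrating over $|\delta|\le3$ gives

$$\|(T_w-T_0)\rho\|_{C^j(D)}\le C_j\,\varepsilon\,\|\rho\|_j,\qquad \varepsilon=w^2\ln(1/w). \tag{11}$$

The error is thus a small smooth potential, which a further drive can cancel. Fix a linear operator $\mathcal E$ that extends functions from $D$ to a fixed larger ball, with compact support, and is bounded in every $C^j$ norm [16]. Start from $U_0=W$. Let $\rho_r$ be the drive (5) for $U_r$ with weight $E_r$, and set $U_{r+1}=\mathcal E(T_0-T_w)\rho_r$. Equations (5) and (11) give

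$$T_w\rho_r\simeq U_r-U_{r+1},\qquad N_j(U_{r+1})\le C_j\varepsilon\,[E_r+N_{j+4}(U_r)].$$

Suppose that $E_0\le E$. By induction $N_j(U_r)\le C_{r,j}\varepsilon^r$, where we choose $E_r=60C_{r,2}\varepsilon^r$ for $r\ge1$. The constants do not depend on $E_0$. We may therefore take $E_0=E-\sum_{r=1}^{p-1}E_r$, which exceeds $60N_2(W)$ for small $w$. The drive $\rho=\sum_{r<p}\rho_r$ is nonnegative, has weight $E$, and satisfies $T_w\rho\simeq W-U_p$. Its error in $C^j$ is $O(\varepsilon^p)$, and hence $O(w^p)$.

It remains to build a waveform. For a complex displacement $\mathbf Y$, Eq. (2) gives

$$|K^2(\mathbf X+\mathbf Y)-K^2(\mathbf X)|\le C\big(|\delta||\mathbf Y|+|\mathbf Y|^2+w^2|\mathbf Y|\big).$$

By Eq. (3), this is below $K^2(\mathbf X)/2$ on a polydisc of radius $\eta w$, with $\eta>0$ fixed. So $K$ is analytic and uniformly bounded there.

Cover $D$ by $O(w^{-3})$ cubes of half-side $\eta w/4$ centered in $D$. By Cauchy's estimates, Taylor polynomials of degree $O(\ln(1/w))$ approximate $K$ on each cube to $O(w^p)$ in $C^j$, uniformly in $\theta$. Their coefficients define a continuous map $\Theta\to\mathbb R^Q$, with $Q=O(w^{-3}\ln^3(1/w))$. By Carathéodory's theorem, the average of this map under $\rho/E$ is a convex combination of at most $Q+1$ of its values.

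We dwell at these settings for the corresponding fractions of time. We join them by smooth paths in $\Theta$ that take a total fraction $w^{p+j}$ of the period. Since $\|K\|_{C^j}\le Cw^{-j}$, the paths add an error $O(w^p)$. This proves Result A. ∎

Two examples show what the result allows. The first is levitation. A static field that supports an atom of mass $M$ and moment $\mu$ must obey Sackett's bound $\sum_i\omega_i^2\ge Mg^2/(2\mu|\mathbf B|)$ on the trap frequencies [17]. A TAAP has no such restriction. In Eq. (8) take

$$f=0,\qquad b=b_0(1-\hat c_3),\qquad b_0=MgL/4 .$$

This $b$ is not even, so the first identity (9) acquires the term $-2\mathbf X\cdot\langle b\,\mathbf c\rangle$. Consequently $\langle G\rangle\simeq2b_0X_3=-Mgz$, a force that is uniform throughout $D$. Equation (10) gives $\kappa=-6b_0(\hat c_3+\frac12)$, and the weight is

$$\big(\tfrac32+6\cdot\tfrac58\big)b_0=\tfrac{21}{16}MgL .$$

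The correction scheme applies equally to this starting drive, and drives add. Hence Result A holds for the *total* potential, gravity included, whenever $E>60N_2(W)+\frac{21}{16}MgL$. In particular, $W$ may be a flat-bottomed box with smooth walls.

The second example is a waveguide along any smooth, simple, closed curve inside $D$, which may be nonplanar or knotted. Choose $W$ proportional to the squared distance from the curve near it, and positive elsewhere in $D$. By Eq. (4) with $j=2$, the potential along the curve and the transverse trap frequencies are uniform up to $O(w^p)$.

We now ask whether fine structure could be obtained more cheaply. For isolated barriers and for lattices, only a constant factor can be gained.

**Result B.** *There are constants $w_1,k_0,C>0$ with the following property. Suppose that some waveform with $0<w\le w_1$ achieves $|V_{\rm TA}-W-\mathrm{const}|\le A/10$ on $D$. Then*

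$$E\ge A/\ell^2\quad\text{if } W=Ae^{-|\mathbf X|^2/2\ell^2},\ \ \ell\le1,$$

$$E\ge Ak^3/C\quad\text{if } W=A\cos(\mathbf k\cdot\mathbf X),\ \ k\ge k_0 .$$

*Conversely, Result A realizes these targets for $E>60A(1+3/\ell^2)$ and $E>CAk^3$, respectively.*

For the barrier, let primes now denote derivatives along any straight line. Differentiating Eq. (2) twice gives

$$K^3K''=K^2\big(\delta\delta''+\tfrac12w^2q''\big)+w^2\big(q\delta'^2-\delta\delta'q'-\tfrac14w^2q'^2\big). \tag{12}$$

Where $|\delta|\le\delta_0$, completing the square bounds the last bracket below by $-q'^2K^2/4q$. Since $0\le\delta''\le1/s\le1/5$, we get $K''\ge-\frac15-Cw$. The same bound holds where $|\delta|>\delta_0$, because there $K=|\delta|+O(w^2)$ in $C^2$. For a unit vector $\mathbf v$, it follows that

$$\big(1-e^{-1/2}-\tfrac15\big)A\le V_{\rm TA}(0)-\tfrac12[V_{\rm TA}(\ell\mathbf v)+V_{\rm TA}(-\ell\mathbf v)]\le\tfrac12E\ell^2\big(\tfrac15+Cw\big).$$

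The left side exceeds $0.19A$, so $E\ge A/\ell^2$ for small $w$. For the converse, $\hat W$ is positive and radial. Hence $N_2(W)=(1-\nabla^2)W(0)=A(1+3/\ell^2)$.

For the lattice, fix a smooth $\phi\ge0$ supported inside $D$, with $\int\phi=1$. We show that, uniformly in $\theta$ and $w$,

$$\Big|\int\phi\,K\,e^{i\mathbf k\cdot\mathbf X}d^3X\Big|\le Ck^{-3}. \tag{13}$$

Use polar coordinates $(s,\mathbf n)$ about $\mathbf c$. Along a ray $\delta''=0$, so Eq. (12) gives $\partial_s^2K=w^2h/K^3$ with $h$ smooth. Angular derivatives of $K^2$ are $O(w^2)$. Consequently every angular derivative of $\phi K$ and of $\partial_s(\phi K)$ is bounded. Every angular derivative of $\partial_s^2(\phi K)$ is at most

$$C\big[1+w^2(\delta^2+w^2)^{-3/2}\big],$$

whose integral over $s\in[5,7]$ is bounded uniformly in $w$.

Integrate $s^2\phi K$ over the azimuth about $\mathbf k$. The result is smooth in $u=\mathbf n\cdot\hat{\mathbf k}\in[-1,1]$, and its $u$-derivatives are bounded by angular derivatives of twice the order [18]. Three integrations by parts in $u$ against $e^{iksu}$ leave a remainder $O(k^{-3})$. They also leave boundary terms proportional to $e^{\pm iks}$, of orders $k^{-1}$, $k^{-2}$ and $k^{-3}$. Two integrations by parts in $s$ gain a further factor $k^{-2}$ in each of these. This proves Eq. (13).

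Now put $\nu=\phi\,[\cos(\mathbf k\cdot\mathbf X)-\lambda]$, where $\lambda=\int\phi\cos(\mathbf k\cdot\mathbf X)=O(k^{-3})$. Then $\int\nu=0$, and Eq. (13) gives $|\int\nu V_{\rm TA}|\le CEk^{-3}$. On the other hand, $\int\nu W\to A/2$ and $\int|\nu|\le1+o(1)$ as $k\to\infty$. Thus $CEk^{-3}\ge A/3$ for large $k$.

For the converse, multiply the lattice by a fixed smooth cutoff equal to 1 on $D$. The Fourier transform of the product decays rapidly away from $\pm\mathbf k$. On the sphere of radius $k'$, its root mean square is at most $CA(kk')^{-1/2}(1+|k'-k|)^{-9}$. Hence $N_2\le CAk^3$. ∎

The lower bounds rely only on Eqs. (2) and (3) and on the distance of the field zero from $D$. With other constants, they hold for any compact family of settings in which the field and the RF coupling do not vanish on $D$ and the Larmor frequency stays below twice the RF frequency.

The same drive can also control a mixture. Without dressing, all species see one magnetic potential up to a factor. With dressing, each species resonates in its own frequency band.

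**Result C.** *Consider $S$ species whose values of $|g_F|$ satisfy $g_1<\dots<g_S<2g_1$. Choose $d\ge6$ so large that the bands $g_\sigma J$ are disjoint and $g_S(d+1)<2g_1(d-2)$. Let the RF sweep over all the bands. Given smooth targets $W_1,\dots,W_S$ and a sufficiently strong quadrupole, a single waveform achieves Eq. (4) for all species simultaneously.*

To prove this, redefine $\gamma=\mu_B\alpha L/\hbar$ and let $R\in[g_1(d-2),g_S(d+2)]$. Species $\sigma$ has the splitting $g_\sigma K(\mathbf X;\mathbf c,\mathbf e,R/g_\sigma)$, which reduces to $|g_\sigma s-R|$ at $w=0$. The condition on $d$ excludes multiphoton resonances, so Eqs. (2), (3) and (11) remain valid. Only the first step of the proof of Result A has to be redone, now with weight $\hbar\gamma$.

Let $f_\sigma$ be given by Eq. (6) for a compactly supported extension $U_\sigma$ of $W_\sigma/m_{F,\sigma}$. Let $\Delta_S$ be the angular Laplacian, which commutes with the Fourier transform. Since $\sum_l(2l+1)/[1+l(l+1)]^2$ converges, Cauchy–Schwarz gives

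$$\sup_{\mathbf c}|a_k|\le C\langle|(1-\Delta_S)\hat U_\sigma|^2\rangle^{1/2}.$$

Hence $|\partial_s^jf_\sigma|\le C_j\|U_\sigma\|_{C^{j+4}}$ uniformly in $\mathbf c$. Let $\xi$ be the supremum of all $|f_\sigma'|$ and $|f_\sigma''|$, and set

$$G_\sigma=f_\sigma+\tfrac12b_\sigma(s^2-3ds),\qquad b_\sigma=7^{S-\sigma}\xi .$$

Each $G_\sigma$ is convex on $J$, and $\langle G_\sigma\rangle\simeq U_\sigma$ by Eq. (9).

We need a single function $\Phi(y)=\int|y-R|\rho\,dR$ such that $\Phi(g_\sigma s)-G_\sigma(s)$ is constant on $[d-1,d+1]$ for every $\sigma$. Placing the density

$$\frac{\chi(R/g_\sigma)\,G_\sigma''(\mathbf c,R/g_\sigma)}{2g_\sigma^2}$$

in band $\sigma$ matches the second derivatives. The slope of $\Phi$ at the band center must then be

$$v_\sigma=[f_\sigma'(\mathbf c,d)-b_\sigma d/2]/g_\sigma .$$

Each half of band $\sigma$ raises $\Phi'$ by at most $\frac32(b_\sigma+\xi)/g_\sigma$. The remainder of $v_{\sigma+1}-v_\sigma$ is therefore nonnegative, provided that

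$$\frac{(d-3)b_\sigma-5\xi}{g_\sigma}\ge\frac{(d+3)b_{\sigma+1}+5\xi}{g_{\sigma+1}} .$$

This holds because $b_\sigma=7b_{\sigma+1}\ge7\xi$, $d\ge6$ and $g_\sigma<g_{\sigma+1}$. A smooth nonnegative bump in the gap between the two bands supplies the remainder.

Finally, a bump below $g_1(d-1)$ or above $g_S(d+1)$ shifts all slopes equally and fixes $v_1$. The choice $f_\sigma=0$, $\xi=1$ provides a null drive for adjusting the weight. We thus obtain Eq. (5) for all species at once, with $N_{j+2}$ replaced by finitely many derivatives of the targets. The corrections and the waveform are constructed as before. ∎

For $^{85}$Rb and $^{87}$Rb, with $|g_F|=1/3$ and $1/2$, the choice $d=12$ satisfies the conditions.

These results concern the averaged adiabatic potential (1). For the atoms to follow it, the modulation must be fast on the motional scale $\omega_*=(E/ML^2)^{1/2}$ and slow for the spin [3]. The two requirements are compatible. At fixed $W/E$, $w$ and waveform shape, the dressed gaps are fixed multiples of $\gamma$, while $\gamma/\omega_*\propto(\alpha L^3)^{1/2}$. A modulation frequency $(\gamma\omega_*)^{1/2}$ therefore meets both requirements with any prescribed margin once $\alpha L^3$ is large enough. The margin needed grows with the number of dwell points and the speed of the transits. We have not bounded the losses or corrections at a given finite modulation frequency, and we have not included the nonlinear Zeeman effect.

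The experimental ingredients are a quadrupole, three pairs of bias coils and three orthogonal RF antennas. For $^{87}$Rb in $F=1$, uniform levitation needs $\alpha>0.40$ T/m. With $\alpha=1$ T/m and $L=150\ \mu$m, the bias is 0.9 mT, the RF ranges from 4.2 to 8.4 MHz, and $E/k_B\approx50\ \mu$K. Levitation uses about $20\ \mu$K of this. Even with the crude constant 60, the rest covers all targets with $N_2(W)/k_B$ up to about $0.5\ \mu$K. Here $\gamma/\omega_*\approx1.4\times10^4$, so an apparatus of this size will be limited to waveforms of modest complexity. On a finite grid of settings and positions, finding the best dwell times is a linear program.

In conclusion, a single quadrupole with homogeneous driving fields can produce every smooth potential on a bounded region as a TAAP, to any order in the RF amplitude. The necessary gradient is bounded explicitly, and the bound has the optimal scaling for barriers and for lattices. The components of a mixture can be shaped independently. Within the adiabatic description, the design of a TAAP reduces to an inversion formula.

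---

[1] W. Petrich, M. H. Anderson, J. R. Ensher, and E. A. Cornell, Phys. Rev. Lett. **74**, 3352 (1995).

[2] O. Zobay and B. M. Garraway, Phys. Rev. Lett. **86**, 1195 (2001).

[3] I. Lesanovsky and W. von Klitzing, Phys. Rev. Lett. **99**, 083001 (2007); arXiv:cond-mat/0612213.

[4] M. Gildemeister *et al.*, Phys. Rev. A **81**, 031402(R) (2010).

[5] B. E. Sherlock *et al.*, Phys. Rev. A **83**, 043408 (2011).

[6] P. Navez *et al.*, New J. Phys. **18**, 075014 (2016); S. Pandey *et al.*, Nature **570**, 205 (2019); Phys. Rev. Lett. **126**, 170402 (2021).

[7] For reviews see H. Perrin and B. M. Garraway, arXiv:1706.08063; L. Amico *et al.*, arXiv:2008.04439.

[8] Ph. W. Courteille *et al.*, J. Phys. B **39**, 1055 (2006).

[9] T. L. Harte *et al.*, Phys. Rev. A **97**, 013616 (2018).

[10] E. Bentine *et al.*, arXiv:1701.05819; A. J. Barker *et al.*, arXiv:2003.05925.

[11] K. Henderson, C. Ryu, C. MacCormick, and M. G. Boshier, New J. Phys. **11**, 043030 (2009).

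[12] S. J. Norton and M. Linzer, IEEE Trans. Biomed. Eng. **28**, 202 (1981). For closed forms see D. Finch, S. K. Patch, and Rakesh, SIAM J. Math. Anal. **35**, 1213 (2004).

[13] A. R. Barron, IEEE Trans. Inf. Theory **39**, 930 (1993); L. Breiman, *ibid.* **39**, 999 (1993).

[14] M. Cassus *et al.*, arXiv:2609.24738.

[15] *NIST Digital Library of Mathematical Functions*, §§10.49(iv) and 10.60.

[16] R. T. Seeley, Proc. Amer. Math. Soc. **15**, 625 (1964).

[17] C. A. Sackett, Phys. Rev. A **73**, 013626 (2006).

[18] H. Whitney, Duke Math. J. **10**, 159 (1943): a smooth even function of $x$ is a smooth function of $x^2$. We apply this to the polar angle at the two poles.
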